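\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{cited}{Theorem on nonsingular systems}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\bigast}{\mathop{\text{\Large$*$}}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\cl}{cl}

\title{The Freiheitssatz and the length of normal generators\\ in free products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that one relation $w=1$ of length $n$ is imposed on a free product of arbitrary groups. How many of the free factors can fail to embed into the quotient? We show that there are at most $1+5\log_2 n$ such factors, and that there are none unless $w$ lies in the normal closure of at most $1+5\log_2 n$ factors. In particular, an element that normally generates a free product of $k$ nontrivial groups has length at least $2^{(k-1)/5}$.
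\end{abstract}

\section{Introduction}

Let $G=\bigast_{j\in J}A_j$ be a free product and let $w\in G$ be an element not conjugate into a free factor. Duncan and Howie~\cite{DH91} proved that $\cl(w^n)\ge\lfloor n/2\rfloor+1$ if the factors are locally indicable, where $\cl$ is the commutator length. The restriction on the factors was gradually removed in~\cite{IK18}, \cite{Ch18} and~\cite{BK22}. Finally, Bereznyuk~\cite{Be22} showed that the least possible value of $\cl(w^n)$ is $\lfloor n/2\rfloor-\lfloor n/N\rfloor+1$, where $N$ is the least order of a nonidentity element of $G$. These results concern diagrams in which $w$ occurs with positive exponents only. Diagrams containing both $w$ and $w^{-1}$ describe the normal closure $\ncl{w}$, and they are understood much less well.

We say that the Freiheitssatz holds for $w$ if every factor $A_j$ embeds naturally into $G/\ncl{w}$. This is so for free factors by a theorem of Magnus~\cite{Ma30}, and for locally indicable factors by the work of Brodskii~\cite{Br84}, Howie~\cite{How81} and Short. Chen and Lodha~\cite{CL25} recently proved it for left-orderable factors, by extending the estimate of Duncan and Howie to exponents of both signs. For arbitrary factors it holds when $w$ is an $m$th power with $m\ge4$~\cite{How89}, and it is false in general: the element $ab$ normally generates $\langle a\rangle_2*\langle b\rangle_3$.

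Gordon~\cite[Conjecture 9.5]{Go83} conjectured that a free product of three or more nontrivial groups is never normally generated by one element. Howie~\cite{How02} proved this for cyclic factors. It is open even for finite perfect factors (see~\cite{CL25}). For such factors we know of no published restriction on a normal generator that grows with the number $k$ of factors, beyond the obvious one that it has at least $k$ letters. We prove an exponential lower bound, with no assumptions on the factors.

\begin{definition}
For $1\ne w\in G$ we denote by $|w|$ the number of letters in a cyclically reduced conjugate of $w$. For $S\subseteq J$ we put $G_S=\bigast_{j\notin S}A_j$ and denote by $\pi_S\colon G\to G_S$ the homomorphism that deletes all letters from the factors $A_j$ with $j\in S$. The least cardinality of a set $S$ with $\pi_S(w)=1$ is denoted by $s(w)$.
\end{definition}

\begin{theorem}\label{count}
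Let $G=\bigast_{j\in J}A_j$ be a free product of arbitrary groups and $1\ne w\in G$. Then at most $1+5\log_2|w|$ of the free factors fail to embed into $G/\ncl{w}$.
\end{theorem}

\begin{corollary}\label{gordon}
If $w$ normally generates a free product of $k\ge1$ nontrivial groups, then
$$|w|\ge 2^{(k-1)/5}.$$
\end{corollary}

The next theorem is more precise. It says that for a word which depends on sufficiently many factors there are no exceptional factors at all.

\begin{theorem}\label{freiheit}
Let $G=\bigast_{j\in J}A_j$ be a free product of arbitrary groups and $1\ne w\in G$. If
$$s(w)>1+5\log_2|w|,$$
then the Freiheitssatz holds for $w$.
\end{theorem}

The word itself need not be short. It is enough that one of its projections lies in a subgroup of small size. To state this we use the Bass--Serre tree $T$ of $G$. Its vertices are the elements $g\in G$ and the cosets $gA_j$, and an edge of type $j$ joins $g$ to $gA_j$.

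\begin{definition}
For a finitely generated subgroup $H\le G$, let $d(H)$ be its least number of generators, and let $\ell(H)$ be the least number of $H$-orbits of edges in a nonempty $H$-invariant subtree of $T$. The size of $H$ is
$$c(H)=d(H)+5\log_2\max\{\ell(H)/2,\;1\}.$$
\end{definition}

For example, $c(\langle w\rangle)=1+5\log_2|w|$ for every $w\neq1$.

\begin{theorem}\label{general}
Let $G=\bigast_{j\in J}A_j$ be a free product of arbitrary groups, $w\in G$ and $S\subseteq J$. If $\pi_S(w)$ lies in a finitely generated subgroup $H\le G_S$ with
$$s(\pi_S(w))>c(H),$$
then the Freiheitssatz holds for $w$.
\end{theorem}

For example, suppose that $w$ has a nontrivial image in each of some $100$ factors, and that its projection to the free product of these factors has at most $2^{19}$ letters. Then all the factors of $G$ embed into $G/\ncl{w}$, however long $w$ is.

The same argument shows that in the theorem of Chen and Lodha only subgroups with logarithmically many generators matter.

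\begin{theorem}\label{local}
Let $w\in G=\bigast_{j\in J}A_j$ be not conjugate into a free factor. If every subgroup of a free factor generated by at most $1+5\log_2|w|$ elements is left-orderable, then the Freiheitssatz holds for $w$.
\end{theorem}

\begin{remark}
These results fall short of Gordon's conjecture. They say nothing about three factors, and they do not exclude very long normal generators when there are many factors. The conjecture would follow if the right-hand side in Theorem~\ref{freiheit} could be replaced by $2$. We do not know whether it can be replaced by any constant.
\end{remark}

\begin{remark}
Theorems~\ref{freiheit} and~\ref{general} use the theorem on nonsingular systems of equations from the recent preprint~\cite{OAI26}, which is stated in Section~\ref{proofs}. For residually finite factors the classical theorem of Gerstenhaber and Rothaus~\cite{GR62} can be used instead. Theorem~\ref{count} and Corollary~\ref{gordon} rely only on classical facts about free groups and free products.
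\end{remark}

The proofs are based on the following alternative for a free subgroup $H$ containing $w$. Either the normal closure of $w$ in $H$ satisfies a small cancellation condition in $G$, or five new generators can be added to $H$ so that $\ell(H)$ is halved. If the enlarged subgroup meets a conjugate of a free factor, we delete this factor and get one generator back. Halving can happen only logarithmically many times, so few factors are deleted.

Several ingredients have earlier sources. Shortening the graph of a subgroup by means of long overlaps goes back to Arzhantseva and Olshanskii~\cite{AO96}. Subgroups containing the relator are central in the work of Louder and Wilton~\cite{LW22}. Lemma~\ref{diagram} is a form of graphical small cancellation theory (see~\cite{Gr15}), and we include its proof. Passing to a covering in order to make an equation nonsingular, as in Lemma~\ref{restore}, is an idea used by Howie~\cite{How81} and by Nitsche and Thom~\cite{NT22}.

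The small cancellation lemma is proved in Section~\ref{diagrams}. The alternative is established in Section~\ref{subgroups}, and the theorems are deduced in Section~\ref{proofs}.

\section{Diagrams and products of conjugates}\label{diagrams}

We use the basic facts on groups acting on trees~\cite{Se80}. The group $G$ acts on $T$ on the left, preserves the types of edges and acts freely on the set of edges. An element is elliptic (fixes a vertex) if and only if it is conjugate into a free factor or trivial. Any other element $k$ is hyperbolic: it translates its axis by the distance $2|k|$. The axis contains edges of at least two types and lies in every $k$-invariant subtree. A period of $k$ is a segment $[x,kx]$, where $x$ is a vertex of the axis.

\begin{definition}
Let $H\le G$, let $X$ be an $H$-invariant subtree of $T$, and let $K$ be a normal subgroup of $H$ whose nonidentity elements are all hyperbolic. A piece is a path contained in $X\cap gX$ for some $g\in G\setminus H$. The triple $(H,K,X)$ satisfies $C(6)$ if no period of a nonidentity element of $K$ is a union of at most five pieces.
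\end{definition}

Let $N$ be the normal closure of $K$ in $G$. The group $H$ acts on $\Z[G/N]$ by right multiplication and on $K^{\ab}$ by conjugation. Hence there is a homomorphism
$$\mu\colon M=\Z[G/N]\otimes_{\Z H}K^{\ab}\to N^{\ab},\qquad gN\otimes k\mapsto gkg^{-1}.$$

\begin{lemma}\label{diagram}
If $(H,K,X)$ satisfies $C(6)$, then $N$ contains no nonidentity elliptic elements and $\mu$ is injective.
\end{lemma}

\begin{proof}
For a coset $C=gH$ put $K_C=gKg^{-1}$ and $X_C=gX$. A term is a pair $(C,k)$ with $1\ne k\in K_C$. Its class is
$$[C,k]=gN\otimes g^{-1}kg\in M.$$
The class does not depend on the choice of $g\in C$, and it is additive in $k$. It does not change if $(C,k)$ is replaced by $(xC,xkx^{-1})$ with $x\in N$.

Call a sequence of terms $(C_1,k_1),\dots,(C_n,k_n)$ bad if the product $k_1\cdots k_n$ is elliptic and, moreover, this product is not $1$ or the sum of the classes is not $0$. If $N$ contains a nonidentity elliptic element, then a bad sequence exists. The same is true if $\mu$ is not injective. Indeed, a nonzero element of $\ker\mu$ is the total class of a sequence whose product lies in $[N,N]$. Every element of $[N,N]$ is the product of a sequence of total class $0$, so we can append terms to make the product equal to $1$.

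Suppose that the lemma is false and take a bad sequence with the least $n$. Clearly $n\ge1$.

\medskip\noindent\textbf{Step 1. The diagram.}
Let $\Sigma$ be a disk with $n$ holes and with a base point on the outer boundary. Let $x_1,\dots,x_n$ be standard generators of $\pi_1(\Sigma)$: the loop $x_i$ goes round the $i$th hole, and $x_1\cdots x_n$ is the outer boundary. Define $\varphi\colon\pi_1(\Sigma)\to N$ by $\varphi(x_i)=k_i$. Let $L_i$ be the boundary line of the universal cover $\tilde\Sigma$ that is invariant under $x_i$. We assign to each line $\gamma L_i$, where $\gamma\in\pi_1(\Sigma)$, the coset $\varphi(\gamma)C_i$. This is well defined because $k_iC_i=C_i$.

Since $T$ is contractible, there is a $\varphi$-equivariant map $f\colon\tilde\Sigma\to T$ that sends $L_i$ homeomorphically onto the axis of $k_i$ and sends each lift of the outer boundary to a vertex. A line with coset $C$ is mapped into $X_C$. We may assume that $f$ is transverse to the midpoints of the edges of $T$. The preimage of these midpoints descends to a finite disjoint union of arcs and circles in $\Sigma$. We ignore the circles. The ends of the arcs on the $i$th hole correspond, in cyclic order, to the edges of a period of $k_i$. If a lift of an arc joins lines with cosets $C$ and $C'$, then the corresponding edge of $T$ lies in $X_C\cap X_{C'}$.

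\medskip\noindent\textbf{Step 2. If an arc joins two different holes, then $C\ne C'$.}
Given such an arc, connect it to the base point by a simple path. We obtain standard generators $x'_1,\dots,x'_n$ with the same product as before, such that the lines invariant under $x'_1$ and $x'_2$ are joined by a lift of the arc. We have $x'_i=\gamma_ix_{\sigma(i)}\gamma_i^{-1}$ for some permutation $\sigma$ and some $\gamma_i\in\pi_1(\Sigma)$. Since $\varphi(\gamma_i)\in N$, the sequence of terms
$$\bigl(\varphi(\gamma_i)C_{\sigma(i)},\ \varphi(x'_i)\bigr),\qquad i=1,\dots,n,$$
has the same product and the same total class as the original one. If $C=C'$, then its first two terms have the same coset. They can be multiplied together, or removed if their product is $1$. This gives a shorter bad sequence, a contradiction.

\medskip\noindent\textbf{Step 3. A loopless subgraph.}
Contract each hole to a point. The arcs become the edges of a plane graph $\Delta$ without isolated vertices. A bounded face of $\Delta$ that is a disk lifts to $\tilde\Sigma$. Such a face cannot be a monogon, because $f$ is injective on every line $\gamma L_i$.

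Choose an innermost connected component $\Delta_0$ of $\Delta$, so that its bounded faces are faces of $\Delta$. If $\Delta_0$ has no loops, let $\Delta_1=\Delta_0$ and let $u$ be any of its vertices. Otherwise take a loop of $\Delta_0$ that has no other loop inside it. Let $u$ be its vertex, and let $\Delta_1$ consist of $u$ and of all vertices and edges lying strictly inside this loop. The loop does not bound a monogon, so $\Delta_1$ has an edge.

In both cases $\Delta_1$ is connected, has no loops and has at least two vertices. Its bounded faces are faces of $\Delta$. Every edge of $\Delta$ incident to a vertex of $\Delta_1$ other than $u$ belongs to $\Delta_1$.

\medskip\noindent\textbf{Step 4. A vertex of small degree.}
Divide the edges of $\Delta_1$ into bands, that is, maximal chains in which consecutive edges bound a bounded bigon. Keep one edge from each band. Suppose that the resulting graph has $V$ vertices, $E$ edges and $F$ faces. Its bounded faces have degree at least $3$ and its unbounded face has degree at least $2$, so $2E\ge3(F-1)+2$. Together with $V-E+F=2$ this gives
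$$2E\le 6V-10<6(V-1).$$
Hence some vertex other than $u$ is incident to at most five bands.

Let this vertex be the $i$th hole. A band lifts to a strip in $\tilde\Sigma$ between $L_i$ and a single other boundary line. By Step 2 the coset $C'$ of this line differs from $C_i$. So the band corresponds to a subpath of the axis of $k_i$ lying in $X_{C_i}\cap X_{C'}$. Write $C_i=gH$ and translate by $g^{-1}$. We see that a period of $g^{-1}k_ig\in K$ is a union of at most five pieces. This contradicts $C(6)$.
\end{proof}

\section{Subgroups containing $w$}\label{subgroups}

A finitely generated subgroup $H\le G$ that contains a hyperbolic element has a unique minimal invariant subtree $T_H$. The number of $H$-orbits of edges in $T_H$ is finite and equals $\ell(H)$, and $\ell(H)\ge2$. We begin with two ways to simplify a subgroup.

\begin{lemma}\label{delete}
Let $H\le G$ be finitely generated and suppose that $H\cap gA_jg^{-1}\ne1$ for some $g\in G$ and $j\in J$. Then the subgroup $H'=\pi_{\{j\}}(H)$ of $G_{\{j\}}$ satisfies
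$$d(H')\le d(H)-1,\qquad \ell(H')\le\ell(H).$$
\end{lemma}

\begin{proof}
Write $\pi=\pi_{\{j\}}$. By the Kurosh theorem $H=(H\cap gA_jg^{-1})*H_1$, and by the Grushko theorem $d(H_1)\le d(H)-1$. Since $H'=\pi(H_1)$, the first inequality follows.

Map $T$ to the tree of $G_{\{j\}}$ by $x\mapsto\pi(x)$, $xA_j\mapsto\pi(x)$ and $xA_i\mapsto\pi(x)A_i$ for $i\ne j$. This map is $\pi$-equivariant and sends each edge to an edge or to a vertex. It takes an $H$-invariant subtree to an $H'$-invariant subtree with no more orbits of edges.
\end{proof}

We say that a hyperbolic element $v\in H$ fills $H$ if its axis contains an edge from every $H$-orbit of edges of $T_H$.

\begin{lemma}\label{fill}
If a hyperbolic element $v$ of a finitely generated subgroup $H\le G$ does not fill $H$, then $v$ lies in a subgroup $H'$ with $d(H')\le d(H)$ and $\ell(H')<\ell(H)$.
\end{lemma}

\begin{proof}
Remove from $T_H$ an orbit of open edges missed by the axis of $v$. Let $H'$ be the stabilizer in $H$ of the component containing this axis. Edge stabilizers are trivial, so $H'$ is a free factor of $H$ and $d(H')\le d(H)$. Two edges of the component that lie in one $H$-orbit lie in one $H'$-orbit. Hence $\ell(H')<\ell(H)$.
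\end{proof}

We will use the Freiheitssatz in the following form. If $H=H_1*H_2$ and $v\in H$ is not conjugate into $H_1$, then $H_1$ meets the normal closure of $v$ trivially, provided that $H$ is free (Magnus~\cite{Ma30}) or that $H_1$ and $H_2$ are left-orderable (Chen and Lodha~\cite[Theorem B]{CL25}).

\begin{lemma}\label{halve}
Let $H\le G$ be a finitely generated subgroup that is free or left-orderable. Suppose that a hyperbolic element $v$ fills $H$, and let $K$ be the normal closure of $v$ in $H$. Then all nonidentity elements of $K$ are hyperbolic, and at least one of the following holds:
\begin{enumerate}
\item the triple $(H,K,T_H)$ satisfies $C(6)$;
\item $H$ lies in a subgroup $H'\le G$ with $\ell(H')<\ell(H)$ and $c(H')\le c(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we show that every nonidentity element of $K$ is hyperbolic and fills $H$. Fix an $H$-orbit of edges of $T_H$ and contract all the other edges. The action of $H$ on the resulting tree gives a decomposition $H=H_1*H_2$ or $H=H_1*\langle t\rangle$, in which the vertex stabilizers are the conjugates of the groups $H_i$. Since $v$ fills $H$, it fixes no vertex of this tree. By the Freiheitssatz, $K$ meets every vertex stabilizer trivially. But an element of $H$ fixes a vertex of this tree if it is elliptic in $T$ or if its axis misses the chosen orbit. This proves the claim.

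Now suppose that $C(6)$ fails. Then a period of some $1\ne k\in K$ is a union of paths
$$p_i\subseteq T_H\cap g_iT_H,\qquad g_i\notin H,\qquad 1\le i\le m\le5.$$
Put $H'=\langle H,g_1,\dots,g_m\rangle$ and $X'=H'T_H$. Each of these generators takes $T_H$ to a subtree that meets $T_H$. Hence $X'$ is connected, so it is an $H'$-invariant subtree.

Since $k$ fills $H$, every $H$-orbit of edges of $T_H$ contains an edge $e$ of some $p_i$. The edge $g_i^{-1}e$ also lies in $T_H$. It is not in the $H$-orbit of $e$, because $G$ acts freely on edges and $g_i\notin H$. Thus every $H'$-orbit of edges of $X'$ contains at least two $H$-orbits of edges of $T_H$, and
$$2\le\ell(H')\le\ell(H)/2,\qquad d(H')\le d(H)+5.$$
It follows that $c(H')\le c(H)$.
\end{proof}

\begin{definition}
An element $v\ne1$ of a free product $G$ is tame if its normal closure $N$ meets every free factor trivially and the images in $N^{\ab}$ of the elements $qvq^{-1}$, where $q$ runs through a transversal of $N$ in $G$, are linearly independent over $\Z$.
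\end{definition}

The following lemma is the main step in the proofs of Theorems~\ref{count}--\ref{general}.

\begin{lemma}\label{main}
Let $w$ lie in a finitely generated subgroup $H_0\le G$. Then there is a set $S\subseteq J$ with $|S|\le c(H_0)$ such that $\pi_S(w)$ is either trivial or a positive power of a tame element of $G_S$.
\end{lemma}

\begin{proof}
Consider all pairs $(S,H)$, where $S\subseteq J$ and $H$ is a finitely generated subgroup of $G_S$, such that
$$\pi_S(w)\in H,\qquad |S|+c(H)\le c(H_0).$$
One such pair is $(\varnothing,H_0)$. Choose a pair for which $(\ell(H),d(H))$ is lexicographically least. We may assume that $\pi_S(w)\ne1$.

The subgroup $H$ has no nonidentity elliptic elements. Otherwise Lemma~\ref{delete} would give a smaller pair, in which $|S|$ grows by $1$ and $c(H)$ drops by at least $1$. So $H$ acts freely on the tree of $G_S$. In particular, $H$ is free and $\pi_S(w)$ is hyperbolic. By Lemma~\ref{fill} and the choice of the pair, $\pi_S(w)$ fills $H$.

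Write $\pi_S(w)=v^m$, where $m\ge1$ and $v\in H$ is not a proper power in $H$. The element $v$ has the same axis as $\pi_S(w)$, so it also fills $H$. Let $K$ and $N$ be the normal closures of $v$ in $H$ and in $G_S$. The second alternative of Lemma~\ref{halve} would contradict the choice of the pair. Hence $(H,K,T_H)$ satisfies $C(6)$.

By Lemma~\ref{diagram}, $N$ meets the free factors of $G_S$ trivially and $\mu$ is injective. Lyndon's identity theorem~\cite{Ly50} states that for an element $v\ne1$ of a free group $H$ which is not a proper power, $K^{\ab}$ is the free $\Z[H/K]$-module generated by $v$. Therefore the domain of $\mu$ is a free abelian group with the basis $\{qN\otimes v\}$, indexed by $G_S/N$. Thus $v$ is tame.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{count}]
Apply Lemma~\ref{main} with $H_0=\langle w\rangle$. We get a set $S$ with $|S|\le1+5\log_2|w|$. If $\pi_S(w)=1$, put $Q=G_S$. Otherwise $\pi_S(w)$ is a power of a tame element $v$, and we put $Q=G_S/\ncl{v}$. In both cases $Q$ is a quotient of $G/\ncl{w}$ into which every factor $A_j$ with $j\notin S$ embeds.
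\end{proof}

Corollary~\ref{gordon} follows, since no nontrivial factor embeds into the trivial group.

To recover the deleted factors we need equations over groups. Let $B$ be a group and $F$ a free group. A family of elements of $B*F$ is called nonsingular if their images in $F^{\ab}$ are linearly independent over $\Z$.

\begin{cited}[\cite{OAI26}; \cite{GR62} for residually finite $B$]
The normal closure of a nonsingular family in $B*F$ meets $B$ trivially.
\end{cited}

The cited works treat finite systems. The general case follows, because an element of the normal closure involves only finitely many members of the family and finitely many generators of $F$.

\begin{lemma}\label{restore}
If $\pi_S(w)=v^m$, where $m\ge1$ and $v$ is a tame element of $G_S$, then the Freiheitssatz holds for $w$ in $G$.
\end{lemma}

\begin{proof}
Let $N$ be the normal closure of $v$ in $G_S$. The factors $A_j$ with $j\notin S$ embed into $G_S/N$, which is a quotient of $G/\ncl{w}$. It remains to consider $j\in S$.

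Put $R=\pi_S^{-1}(N)$. This normal subgroup of $G$ contains $w$ and all the factors $A_j$ with $j\in S$, and it meets the other factors trivially. By the Kurosh theorem $R=B*F$, where $F$ is free and $B$ is a free product of conjugates of the factors $A_j$ with $j\in S$. Moreover, every $G$-conjugate of such a factor is conjugate in $R$ to one of the factors of $B$. So the normal closure of $B$ in $R$ is $\ker\pi_S$, and $\pi_S$ maps $F$ isomorphically onto $N$.

Let $q$ run through a transversal of $R$ in $G$. Then $\ncl{w}$ is the normal closure in $R$ of the elements $qwq^{-1}$, and $\pi_S(q)$ runs through a transversal of $N$ in $G_S$. The image of $qwq^{-1}$ in $F^{\ab}\cong N^{\ab}$ is $m$ times the image of $\pi_S(q)v\pi_S(q)^{-1}$. Since $v$ is tame, the family $\{qwq^{-1}\}$ is nonsingular. Hence $B\cap\ncl{w}=1$, and so $A_j\cap\ncl{w}=1$ for all $j\in S$.

If the factors are residually finite, then so is $B$, and the theorem of Gerstenhaber and Rothaus is sufficient here.
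\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Apply Lemma~\ref{main} to the element $\pi_S(w)$ of the subgroup $H\le G_S$. We get a set $S'\subseteq J\setminus S$ with $|S'|\le c(H)<s(\pi_S(w))$. By the definition of $s$, the element $\pi_{S\cup S'}(w)$ is nontrivial. So it is a positive power of a tame element, and Lemma~\ref{restore} applies to the set $S\cup S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{freiheit}]
Take $S=\varnothing$ and $H=\langle w\rangle$ in Theorem~\ref{general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Put $r=1+5\log_2|w|$. Among the finitely generated subgroups $H\le G$ with $w\in H$ and $c(H)\le r$, choose one with the least $\ell(H)$. Such subgroups exist, for example $\langle w\rangle$. We have $d(H)\le r$. By the Kurosh and Grushko theorems, $H$ is a free product of a free group and of conjugates of subgroups of the factors, each generated by at most $r$ elements. A free product of left-orderable groups is left-orderable, so $H$ is left-orderable.

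By Lemma~\ref{fill} and the choice of $H$, the element $w$ fills $H$. Let $K$ be its normal closure in $H$. By Lemma~\ref{halve} and the choice of $H$, the triple $(H,K,T_H)$ satisfies $C(6)$. The normal closure of $K$ in $G$ is $\ncl{w}$, and by Lemma~\ref{diagram} it meets every free factor trivially.
\end{proof}

\end{document}
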